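\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\E}[1]{\cdot 10^{-#1}}

\begin{document}

\title[Markov spectrum near Freiman's constant]{Markov spectrum near Freiman's constant and $HD(M\setminus L)>0.703$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Lagrange spectrum $L$ and the Markov spectrum $M$ agree beyond Freiman's constant $c_F=4.5278295\dots$. All elements of $M\setminus L$ found so far are smaller than $3.943$, and the best known lower bound on the Hausdorff dimension of $M\setminus L$ is $0.594561$.

In this paper, we exhibit a gap of $L$ at distance less than $4\cdot10^{-7}$ from $c_F$ which meets $M$ in a set of Hausdorff dimension $>0.703$. Together with known upper bounds, this determines the first decimal of the Hausdorff dimension of $M\setminus L$ and the first six decimals of $\sup(M\setminus L)$.
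\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Statement of the main results}
The Lagrange and Markov spectra are closed sets $L\subset M\subset\mathbb{R}$ recording the best constants of Diophantine approximation of irrational numbers and of indefinite binary quadratic forms. Their classical theory is presented in the book \cite{CF} of Cusick and Flahive. Freiman proved in 1968 that $L\neq M$ \cite{Fr68}, and in 1975 that the largest half-line contained in $L$ is $[c_F,\infty)$, where $c_F=4.527829566\dots$ \cite{Fr75}. This half-line is preceded by a gap $(\nu_F,c_F)$ of $M$, where $\nu_F=4.527829538\dots$

Matheus and Moreira \cite{MM1} showed that the gap $(c_\infty,C_\infty)$ of $L$ around Freiman's 1968 examples, near $3.118$, meets $M$ in a set of Hausdorff dimension $>0.2628$. Other gaps of $L$ are known to contain larger portions of $M$: the dimension is $>0.353$ near $3.29$ \cite{MM2}, $>0.537152$ near $3.71$ \cite{MM3,MMPV}, and $>0.594561$ near $3.94$. The last bound, due to Erazo, Jeffreys and Moreira \cite{EJM} after the work \cite{JMM} of Jeffreys, Matheus and Moreira, is the best we know of. In the other direction, Matheus, Moreira, Pollicott and Vytnova \cite{MMPV} proved that $HD(M\setminus L)<0.796445$, and they left open the first decimal of this dimension.

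By \cite{EJM}, the portion of $M$ inside $(c_\infty,C_\infty)$ itself has dimension $<1/2$ (see Remark \ref{r.exact}), so one has to look elsewhere to improve on these results. We work just below $c_F$. Let $N=5183011676873328114$ and
$$\xi:=\frac{\sqrt{N^2+4}}{1144701226679479217}=4.5278292327\dots,$$
$$\mu:=\frac{4}{(N+\sqrt{N^2+4})^2}\simeq 3.72\E{38},\qquad \eta:=9.0586\,\mu^2\simeq1.26\E{74}.$$

\begin{theorem}\label{t.A}
The interval $(\xi,\xi+\eta)$ is disjoint from $L$, and
$$0.703<HD((M\setminus L)\cap(\xi,\xi+\eta)).$$
In particular, $HD(M\setminus L)=0.7\dots$
\end{theorem}

The largest previously known elements of $M\setminus L$ lie near $3.942$. It is asked in \cite{EJM} whether $M\setminus L$ meets $(3.945,\nu_F)$, and the determination of $\sup(M\setminus L)$ is stated as an open problem by Erazo, Matheus and Moreira \cite{EMM}. Our construction answers the first question and locates the supremum up to $3.4\E{7}$:

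\begin{proposition}\label{p.sup}
One has $4.5278292<\sup(M\setminus L)<4.5278296$.
\end{proposition}

The general strategy goes back to Freiman \cite{Fr68} and Flahive \cite{Fl}, and it was developed in \cite{MM2,MM1,MM3,JMM}. One looks for a periodic sequence of odd period which is the only way to obtain nearby Markov values (\emph{local uniqueness}) and which is forced to repeat itself in one direction (\emph{self-replication}). The new ingredient is the period. It has length $43$ and contains a second position whose value is only about $3.5\E{11}$ below the maximum. The constraint at this second position rules out continuations which would otherwise obstruct the proof of local uniqueness. No step relies on a computer search.

\subsection{Organization of the article}
Section \ref{s.prelim} collects some standard facts. In Section \ref{s.portion}, we introduce the periodic sequence and reduce Theorem \ref{t.A} to two statements: $(\xi,\xi+\eta)$ is a gap of $L$ in which $M$ contains a copy of an explicit Cantor set $X$, and $HD(X)>0.703$. The first statement is prepared in Sections \ref{s.forbidden}, \ref{s.allowed} and \ref{s.sequences} and proved in Section \ref{s.proof}. The second is proved in Section \ref{s.dimension}. Proposition \ref{p.sup} is derived in Section \ref{s.largest}.

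\section{Some preliminaries}\label{s.prelim}

\subsection{Continued fractions}
Two numbers $[0;a_1,a_2,\dots]$ are ordered by the first digit where they differ: a larger digit gives a smaller number at an odd place and a larger number at an even place. The denominators of the convergents satisfy $q_{-1}=0$, $q_0=1$, $q_k=a_kq_{k-1}+q_{k-2}$, and $q_k$ is unchanged when $a_1\dots a_k$ is reversed. We constantly use the formula
\begin{equation}\label{e.diff}
[0;a_1,\dots,a_k+v']-[0;a_1,\dots,a_k+v]=\frac{(-1)^k(v'-v)}{(q_k+q_{k-1}v)(q_k+q_{k-1}v')}.
\end{equation}
In particular, two numbers with the same first $k$ digits differ by at most $q_k^{-2}$.

\subsection{Lagrange and Markov spectra}
For $B\in(\mathbb{N}^*)^{\mathbb{Z}}$ and $i\in\mathbb{Z}$, we call
$$x_i(B):=[0;B_{i+1},B_{i+2},\dots]\quad\textrm{and}\quad y_i(B):=[0;B_{i-1},B_{i-2},\dots]$$
the \emph{tails} of $B$ at $i$. We set $\lambda_i(B):=B_i+x_i(B)+y_i(B)$ and $m(B):=\sup_i\lambda_i(B)$. By Perron's description, $M$ is the set of finite values of $m(B)$. Moreover, $L$ is the closure of $\{m(B):B\textrm{ periodic}\}$: see \cite[Chapter 3]{CF}.

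\subsection{Gauss--Cantor sets}\label{ss.gauss}
Let $\mathcal{B}$ be a finite set of at least two words of the same length $n$, and let $K(\mathcal{B})$ be the set of numbers $[0;\beta_1,\beta_2,\dots]$ with all $\beta_i\in\mathcal{B}$. On the cylinder of $\beta\in\mathcal{B}$, the derivative of the $n$th iterate of the Gauss map has modulus at most $\Lambda_\beta:=(q_n(\beta)+q_{n-1}(\beta))^2$. By the estimate of Palis and Takens \cite[pp.~68--71]{PT},
\begin{equation}\label{e.PT}
\sum_{\beta\in\mathcal{B}}\Lambda_\beta^{-d}>1\quad\Longrightarrow\quad HD(K(\mathcal{B}))>d.
\end{equation}

\subsection{Some notations}
Words are written without commas, $a^T$ is the word $a$ read backwards, and a bar denotes periodic repetition. A tail \emph{starts with} a word if its continued fraction expansion does. We say that $B$ is \emph{admissible} if
$$m(B)\leq\tau:=4.52782924.$$
This property is invariant under shifts and transposition.

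\section{A new portion of $M\setminus L$}\label{s.portion}

Let $R:=31312113$ and $S:=31313\,4444\,31313$. Let $\theta$ be the sequence of period $43$ with
$$\theta_0\dots\theta_{42}=4\;R\;4444\;3113\;444\;R^T\;4\;S.$$
Thus, reading outwards from the zeroth position,
\begin{align*}
\theta_1\theta_2\dots\theta_{43}&=31312113\;4444\;3113\;444\;31121313\;4\;31313\;4444\;31313\;4,\\
\theta_{-1}\theta_{-2}\dots\theta_{-43}&=31313\;4444\;31313\;4\;31312113\;444\;3113\;4444\;31121313\;4.
\end{align*}
The string $343$ is centered exactly at the positions congruent to $0$ or to $28\equiv-15$ modulo $43$.

We abbreviate $x_i=x_i(\theta)$, $y_i=y_i(\theta)$ and
$$x:=x_0=0.263983211\dots,\qquad y:=y_0=0.263846021\dots$$
From now until Section \ref{s.proof}, $q_k$ and $r_k$ are the denominators of the convergents of $x$ and $y$. The following data will be inserted in \eqref{e.diff}; the tails are correct up to $10^{-8}$.
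$$\begin{array}{r|r|r|c}
k&q_{k-1}&q_k&x_k\\\hline
10&1913&8099&0.23620417\\
11&8099&34309&0.23362552\\
12&34309&145335&0.28035428\\
19&70193998&297356107&0.27964316\\
28&141692429579&604174140876&0.26384602\\
42&302024864455779482&1144701226679479217&0.23452250
\end{array}$$
$$\begin{array}{r|r|r|c}
k&r_{k-1}&r_k&y_{-k}\\\hline
7&307&1300&0.23615372\\
8&1300&5507&0.23453003\\
9&5507&23328&0.26384629\\
15&1784249&7607763&0.26398321\\
25&15454696364&65429996899&0.23362552\\
26&65429996899&277174683960&0.28035429\\
34&567099556850902&2402267968843661&0.27964316\\
42&302181905699631764&1144701226679479217&0.23453005
\end{array}$$

The M\"obius maps
$$T_+(v):=[0;\theta_1,\dots,\theta_{43}+v],\qquad T_-(v):=[0;\theta_{-1},\dots,\theta_{-43}+v]$$
are given by matrices of determinant $-1$ and trace $4q_{42}+q_{41}+r_{41}=N$. The fixed points of $T_+$ are $x$ and $-4-y$, and those of $T_-$ are $y$ and $-4-x$. Consequently,
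\begin{equation}\label{e.multiplier}
\lambda_0(\theta)=4+x+y=\frac{\sqrt{N^2+4}}{q_{42}}=\xi,\qquad T_+'(x)=T_-'(y)=-\mu.
\end{equation}

Finally, consider the Cantor set
$$X:=\{[0;\gamma]:\gamma\in\{1,2,3\}^{\mathbb{N}}\textrm{ does not contain }31313\}.$$

\begin{theorem}\label{t.B}
One has $L\cap(\xi,\xi+\eta)=\emptyset$, and $M\cap(\xi,\xi+\eta)$ contains a bi-Lipschitz image of $X$.
\end{theorem}

The proof occupies Sections \ref{s.forbidden} to \ref{s.proof}.

\section{Forbidden strings}\label{s.forbidden}

Restrictions of the kind obtained in this section and in Lemma \ref{l.center} already underlie the study of Freiman's gap in \cite{Fr75,JMM}. We prove all those that we need.

Call $B\in\{1,2,3,4\}^{\mathbb{Z}}$ \emph{tame} if it contains none of $14$, $24$, $41$, $42$. The tails $v$ of a tame sequence satisfy
\begin{equation}\label{e.tame}
\begin{array}{ll}
0.2637626<[0;\overline{3,1}]\leq v\leq[0;\overline{1,3}]<0.79129&\textrm{if $v$ starts with $1$, $2$ or $3$},\\
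3/13<v<13/55&\textrm{if $v$ starts with $4$},\\
v<0.2345347&\textrm{if $v$ starts with $43$},\\
v>55/233&\textrm{if $v$ starts with $44$}.
\end{array}
\end{equation}
The first line holds because $14$ does not occur. The others follow from it and from the fact that a $4$ is followed by $3$ or $4$.

\begin{lemma}\label{l.F1}
Let $B$ be admissible. Then:
\begin{itemize}
\item[(1)] $B$ is tame;
\item[(2)] $B$ contains none of $433$, $334$, $434$;
\item[(3)] each string $31313$ in $B$ is preceded and followed by $4$, and $B$ does not contain $44\,31313\,44$.
\end{itemize}
\end{lemma}

\begin{proof}
All digits are at most $4$, so all tails exceed $1/5$. The value at a $4$ adjacent to $1$ or $2$ would exceed $4+\frac13+\frac15>\tau$. The value at the first digit of $433$ or $434$ would exceed $4+\frac3{10}+\frac3{13}>\tau$.

The value at the center of $31313$ is $3+\frac{3+u}{4+u}+\frac{3+u'}{4+u'}$, where $u,u'>3/13$ are the tails on both sides of this string. It exceeds $4.529$ if $u$ or $u'$ is larger than $0.26376$, and it exceeds $4.52786$ if $u,u'>55/233$.
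\end{proof}

Let
$$e:=[0;\overline{3,1,3,1,2,1}]=\frac{19}{29+2\sqrt{462}}\simeq0.26393152,\qquad f:=\frac1{1+e}\simeq0.79118211.$$

\begin{lemma}\label{l.ef}
In an admissible sequence, a tail which starts neither with $4$ nor with $31313$ is $\geq e$. Every tail is $\leq f$, and the tails at a digit $1$ or $2$ belong to $[e,f]$.
\end{lemma}

\begin{proof}
The digits of $e$ at even places are $1$. Hence a tail smaller than $e$ first differs from $e$ by a larger digit at an odd place. Unless the tail starts with $4$ or $31313$, this creates $14$ or $131313$, contradicting Lemma \ref{l.F1}. By the same lemma, the tails at a digit $1$ or $2$ start neither with $4$ nor with $31313$, so they are $\geq e$. It follows that every tail is $\leq1/(1+e)$.
\end{proof}

We shall use the increasing function
$$\rho(u):=[0;3,1,3,1,2,1,1,3+u]=0.264-\frac{0.008}{447+125u},\qquad u\geq-2.$$
The cylinders of $31312111$, $31312112$ and $R$ are $\rho([-2,-1])$, $\rho([-1,0])$ and $\rho([0,1])$.

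\begin{lemma}\label{l.343}
Let $B$ be admissible and $B_{i-1}B_iB_{i+1}=343$.
\begin{itemize}
\item[(1)] One of the tails at $i$ starts with $31313$, and both lie in $[0.26384597,0.26398327]$. In particular, both start with $3131$.
\item[(2)] If one of them starts with $R$, then it starts with $R44$ and the other starts with $31313\,44$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{l.F1} (3), a tail starting with $31313$ equals $[0;3,1,3,1,3+u]$ with $3/13<u<13/55$, so it lies in $[0.26384597,0.26384693]$. Any other tail starting with $3$ is $\geq e$. Since $4+2e>\tau$ and $\tau-4-0.26384597=0.26398327$, we obtain (1).

Suppose that one tail is $\rho(u)$ with $0<u<1$. As $\rho(e)>0.2639833$, we have $u<e$. Since $u$ is preceded by $3$, it does not start with $31313$, so it starts with $4$. The other tail at this new digit $4$ starts with $311$, so $u$ starts with $44$ by (1). Finally, $\rho(u)>\rho(3/13)>0.26398318$. Thus the second tail at $i$, which starts with $31313\,4$, is at most $0.26384606$. A tail starting with $31313\,43$ exceeds $[0;3,1,3,1,3.2345347]>0.2638462$, and (2) follows.
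\end{proof}

\begin{lemma}\label{l.tails}
The tails of admissible sequences obey the following bounds:
$$\begin{array}{l|l|l}
\textrm{first digits}&\textrm{lower bound}&\textrm{upper bound}\\\hline
4&0.230769&0.236364\\
31313&0.26384597&0.26384693\\
31312&0.2639315&0.2640652\\
31,\textrm{ but not }31313\textrm{ or }31312&0.2642312&0.281034\\
3113&0.28035426&0.281034\\
323&0.290553&0.2912833\\
322&0.29205&0.293294\\
321&0.2949081&0.297773
\end{array}$$
Moreover, two such tails with distinct first digits differ by more than $0.027$.
\end{lemma}

\begin{proof}
The first two rows were obtained above. The rows $31312$, $322$, $321$ follow by appending a tail in $[e,f]$. The tails in the fourth row lie between $[0;3,1,3,1,1+f]$ and $[0;3,1,1+e]$. By Lemma \ref{l.343} (1), neither $3113$ nor $323$ is followed by $43$, so the tail after these words exceeds $55/233$. Hence the tails in the fifth row exceed $[0;3,1,1,3+\frac{55}{233}]$, and those in the sixth lie between $[0;3,2+e]$ and $[0;3,2,3+\frac{55}{233}]$.

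For the last assertion, the tails starting with $4$, $3$, $2$, $1$ lie respectively in $[0.23,0.2364]$, $[0.2638,0.31]$, $[0.358,0.442]$, $[0.558,0.8]$.
\end{proof}

\begin{lemma}\label{l.44}
In an admissible sequence, $444322$ does not occur, and $44321$ is always preceded by $123$. In particular, a tail following $444$ starts with $4$, $31$ or $323$, and a tail following $1344$ starts with $4$, $31$, $323$ or $322$.
\end{lemma}

\begin{proof}
The value at the last $4$ of $444322$ would exceed $4+0.29205+\frac{55}{233}>4.528$. If $44321$ is not preceded by $123$, then the tail to the left of this string is at most $0.293294$ by Lemmas \ref{l.F1} and \ref{l.tails}. The value at its second digit is then at least $4+0.2949081+1/4.293294>4.5278294>\tau$.
\end{proof}

\section{Allowed strings}\label{s.allowed}

\begin{lemma}\label{l.allowed}
If $B$ is tame, then $\lambda_i(B)<4.5278$ in each of the following cases:
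\begin{itemize}
\item[(1)] $B_i\leq2$;
\item[(2)] $B_i=3$ and $i$ is not the center of a string $31313$;
\item[(3)] $i$ is the position in asterisk in $34\,313^*13\,4$ or in its transpose;
\item[(4)] $i$ is the position in asterisk in $44^*4$, $44^*31$ or $134^*4$.
\end{itemize}
\end{lemma}

\begin{proof}
We use \eqref{e.tame}. In case (1), $\lambda_i(B)<4$. In case (2), one tail does not start with $13$, so $\lambda_i(B)\leq3+[0;1,2,\overline{1,3}]+[0;\overline{1,3}]<4.5276$. In case (3), $\lambda_i(B)<3+[0;1,3.2345347]+[0;1,3+\frac{13}{55}]<4.527796$. In case (4), $\lambda_i(B)<4+\frac{13}{55}+[0;3,1,1,\overline{3,1}]<4.52$.
\end{proof}

\begin{lemma}\label{l.theta}
The number $s:=\xi-\lambda_{28}(\theta)=\xi-\lambda_{-15}(\theta)$ satisfies
$$3.528\E{11}<s<3.529\E{11}.$$
Moreover, $m(\theta)=\xi$. In particular, $\theta$ is admissible.
\end{lemma}

\begin{proof}
We have $s=(x-y_{-15})+(y-x_{28})$. The numbers $y$ and $x_{28}$ have the same first $26$ digits, so
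\begin{equation}\label{e.close}
|y-x_{28}|\leq r_{26}^{-2}<10^{-22}.
\end{equation}
Both $x$ and $y_{-15}$ start with $R44$, and \eqref{e.diff} gives
$$x-y_{-15}=\frac{x_{10}-y_{-25}}{(8099+1913\,x_{10})(8099+1913\,y_{-25})}=3.5287\ldots\E{11}.$$
All positions not congruent to $0$ or $28$ modulo $43$ are covered by Lemma \ref{l.allowed}.
\end{proof}

\section{Sequences with Markov values near $\xi$}\label{s.sequences}

\subsection{The central block}

\begin{lemma}\label{l.center}
Let $B$ be admissible with $\lambda_0(B)>4.52782923$. Then, up to transposition,
$$B_{-7}\dots B_{10}=44\,31313\,4^*\,R\,44=\theta_{-7}\dots\theta_{10}.$$
\end{lemma}

\begin{proof}
By Lemmas \ref{l.F1} and \ref{l.allowed}, the vicinity of the zeroth position is $44^*32$ or $34^*3$, up to transposition.

Let us exclude $44^*32$. For $44^*323$, we have $\lambda_0(B)<4+0.2912833+0.236364<4.5277$. For $44^*322$, the tail $y_0(B)$ starts with $43$ by Lemma \ref{l.44}, so $\lambda_0(B)<4+0.293294+0.2345347=4.5278287$. For $44^*321$, the same lemma says that both $x_0(B)$ and $y_{-1}(B)$ start with $321$. Call these two numbers $v\geq v'$. Then
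$$\lambda:=\max\{\lambda_{-1}(B),\lambda_0(B)\}=4+v+\frac1{4+v'}\in(4.52782923,\tau].$$
If $v$ starts with $321131$ or $321132$, then $v\leq[0;3,2,1,1,3,2+f]<0.2949945$, and $\lambda<4.2949945+1/4.2949081<4.5278284$. Otherwise, $v\geq[0;3,2,1,1,3,3+\frac3{13}]>0.295005$, and $\lambda\geq4+v+1/(4+v)>4.52783$. Both conclusions are impossible.

Hence the vicinity is $34^*3$. By Lemmas \ref{l.343} (1) and \ref{l.tails}, one tail is at most $0.26384693$, so the other lies in $[0.2639823,0.26398327]\subset(\rho(0),\rho(1))$. It therefore starts with $R$, and Lemma \ref{l.343} (2) applies.
\end{proof}

\subsection{Local uniqueness}
We now list the possible deviations of the two tails from $x$ and $y$, and we show that they cannot compensate each other.

\begin{lemma}\label{l.tables}
Let $v$ be a tail of an admissible sequence. If $v$ starts with $R44$, then it belongs to one of the rows of the table
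\begin{equation}\label{e.right}
\begin{array}{l|l}
\textrm{digits after }R44&v-x\textrm{ belongs to}\\\hline
3&[3.7\E{10},\,7.8\E{10}]\\
43&-[2.2\E{11},\,4.35\E{11}]\\
444&-[1.8\E{12},\,2.1\E{12}]\\
4432&[4.2\E{13},\,4.6\E{13}]\\
4431&[-7\E{13},\,2.9\E{14}]
\end{array}
\end{equation}
If $v$ starts with $31313\,44$ but not with $S$, then it belongs to one of the rows of the table
\begin{equation}\label{e.left}
\begin{array}{l|l}
\textrm{digits after }31313\,44&v-y\textrm{ belongs to}\\\hline
3&-[1.46\E{8},\,3\E{8}]\\
43&[8.6\E{10},\,1.7\E{9}]\\
444&[4.5\E{11},\,5.5\E{11}]\\
4432&-[4.32\E{11},\,4.441\E{11}]\\
4431,\textrm{ but not }4431312&-[6.2\E{13},\,2.8\E{11}]\\
4431312&-[1.38\E{13},\,3.6\E{13}]
\end{array}
\end{equation}
\end{lemma}

\begin{proof}
The lists are exhaustive by Lemma \ref{l.F1}. In \eqref{e.right}, apply \eqref{e.diff} with $k=10$ for the first row, $k=11$ for the second and $k=12$ for the others. In \eqref{e.left}, take $k=7$, $k=8$ and $k=9$ in the same way. By Lemmas \ref{l.tails} and \ref{l.44}, the tail following the first $k$ digits of $v$ lies in $[0.26384597,0.293294]$ in the first rows and in $[0.26384597,0.2912833]$ in the second rows. In the remaining rows it starts with $4$, $323$ or $31$, and its range is read from Lemma \ref{l.tails}. For example, in the fourth row of \eqref{e.left},
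$$y-v\leq\frac{0.2912833-y_{-9}}{(23328+5507\,y_{-9})(23328+5507\cdot0.2912833)}=4.4407\ldots\E{11}.\qedhere$$
\end{proof}

By \eqref{e.diff} and the last assertion of Lemma \ref{l.tails}, a tail $v$ of an admissible sequence which does not have the same first $k+1$ digits as $x$ satisfies $|v-x|>0.027/(q_k+q_{k-1})^2$. The same holds for $y$ and $r_k$. Since
$$q_{18}+q_{17}<8.7\cdot10^7,\qquad q_{27}+q_{26}<1.8\cdot10^{11},$$
$$r_{32}+r_{31}<1.7\cdot10^{14},\qquad r_{42}+r_{41}<1.45\cdot10^{18},$$
we obtain the implications
\begin{equation}\label{e.sep}
\begin{array}{lcl}
|v-x|\leq3.5\E{18}&\Longrightarrow&v\textrm{ and }x\textrm{ have the same first }19\textrm{ digits},\\
|v-x|\leq8\E{25}&\Longrightarrow&v\textrm{ and }x\textrm{ have the same first }28\textrm{ digits},\\
|v-y|\leq9\E{31}&\Longrightarrow&v\textrm{ and }y\textrm{ have the same first }33\textrm{ digits},\\
|v-y|\leq1.2\E{38}&\Longrightarrow&v\textrm{ and }y\textrm{ have the same first }43\textrm{ digits}.
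\end{array}
\end{equation}

\begin{proposition}\label{p.unique}
Suppose that $\xi-10^{-70}\leq\lambda_0(B)\leq m(B)\leq\xi+10^{-70}$. Then, up to transposition, $B_i=\theta_i$ for all $|i|\leq43$.
\end{proposition}

\begin{proof}
The sequence $B$ is admissible, and by Lemma \ref{l.center} we may assume that it agrees with $\theta$ on $[-7,10]$. The numbers $\Delta^+:=x_0(B)-x$ and $\Delta^-:=y_0(B)-y$ satisfy
\begin{equation}\label{e.cancel}
|\Delta^++\Delta^-|\leq10^{-70}.
\end{equation}

\medskip

\emph{Step 1: $B$ agrees with $\theta$ on $[-16,10]$.} The opposites of the six intervals in \eqref{e.left} are at distance $>10^{-14}$ from the five intervals in \eqref{e.right}. By \eqref{e.cancel}, $y_0(B)$ starts with $S$. By Lemma \ref{l.F1}, the next two digits are $4$ and $3$.

\medskip

\emph{Step 2: $B$ agrees with $\theta$ on $[-25,28]$.} Let $v:=y_{-15}(B)$. By Lemma \ref{l.343} (1), we have $0.26384597\leq v\leq0.26398327<\rho(1)$. Formula \eqref{e.diff} with $k=15$ gives
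$$\Delta^-=\kappa\,(y_{-15}-v),\qquad1.532\E{14}<\kappa<1.533\E{14}.$$
The first $25$ digits of $x_{-15}(B)$ and $x_{-15}$ are those of $y$, so these two tails differ by at most $r_{25}^{-2}<3\E{22}$. Thus Lemma \ref{l.theta} and the inequality $\lambda_{-15}(B)\leq\xi+10^{-70}$ yield
\begin{equation}\label{e.wall1}
v-y_{-15}<3.53\E{11}.
\end{equation}
If $v$ starts with $R$, then it starts with $R44$ by Lemma \ref{l.343} (2). If in addition $v<y_{-15}$, then it starts with $R444\,31$ or $R444\,323$, because $y_{-15}$ starts with $R4443$, and the numbers starting with $R443$ or $R4444$ are larger. This leaves four cases.
\begin{itemize}
\item[(a)] $v\leq\rho(f-2)$. Then $y_{-15}-v\in[1.02\E{5},1.38\E{4}]$, and
$$\Delta^-\in[1.5\E{19},\,2.2\E{18}].$$
\item[(b)] $v$ starts with $31312112$. Then $\rho(e-1)\leq v\leq\rho(f-1)$, so that $y_{-15}-v\in[2.2\E{6},5.8\E{6}]$, and
$$\Delta^-\in[3.3\E{20},\,8.9\E{20}].$$
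\item[(c)] $v$ starts with $R444\,323$. Comparing the tail after $R444$ with $y_{-26}$, we find $y_{-15}-v\in[7.6\E{12},8.15\E{12}]$, and
$$\Delta^-\in[1.16\E{25},\,1.25\E{25}].$$
\item[(d)] $v$ starts with $R44$ but not with $R444\,323$. The same comparison gives $y_{-15}-v<5.1\E{13}$. Together with \eqref{e.wall1}, this shows that
$$\Delta^-\in[-5.5\E{25},\,8\E{27}].$$
\end{itemize}

In all cases $|\Delta^+|<2.3\E{18}$, so $B$ agrees with $\theta$ on $[1,19]$ by \eqref{e.sep}. If $\Delta^+<0$, then $x_{19}(B)>x_{19}$, and $x_{19}(B)$ starts with $323$ or $31$ by Lemma \ref{l.44}. Formula \eqref{e.diff} with $k=19$ gives, respectively,
$$-\Delta^+\in[1.08\E{19},\,1.16\E{19}]\qquad\textrm{or}\qquad-\Delta^+\leq1.4\E{20}.$$
Hence (a) and (b) contradict \eqref{e.cancel}, and we are in case (c) or (d). Then $|\Delta^+|<6\E{25}$, and $B$ agrees with $\theta$ on $[1,28]$ by \eqref{e.sep}.

\medskip

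\emph{Step 3: $B$ agrees with $\theta$ on $[-25,35]$.} If $B_{29}=4$, then \eqref{e.diff} with $k=28$ gives $-\Delta^+\in[6.7\E{26},8.1\E{26}]$. This is incompatible with (c) and with (d). So $B_{29}=3$. As $y_{28}(B)$ starts with $R$, Lemma \ref{l.343} (2) shows that $u:=x_{28}(B)$ starts with $31313\,44$.

\medskip

\emph{Step 4: $B$ agrees with $\theta$ on $[-25,44]$.} Suppose that $u$ does not start with $S$. Then $u-y$ lies in one of the intervals in \eqref{e.left}. Since $|y_{28}(B)-y_{28}|\leq q_{27}^{-2}<10^{-22}$, the inequality $\lambda_{28}(B)\leq\xi+10^{-70}$, Lemma \ref{l.theta} and \eqref{e.close} imply
$$u-y<3.53\E{11}.$$
This excludes the two positive intervals in \eqref{e.left}. Formula \eqref{e.diff} with $k=28$ gives
$$\Delta^+=\sigma\,(u-x_{28}),\qquad2.4295\E{24}<\sigma<2.4296\E{24}.$$
Using \eqref{e.close} and the four negative intervals in \eqref{e.left}, we get
\begin{equation}\label{e.end}
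-\Delta^+\in[3.35\E{37},\,1.08\E{34}]\cup[3.5\E{32},\,7.3\E{32}].
\end{equation}
In particular, $0<\Delta^-<10^{-31}$. By \eqref{e.sep}, $y_0(B)$ and $y$ have the same first $33$ digits. They also have the same $34$th digit, since replacing $\theta_{-34}=4$ by a smaller digit would make $\Delta^-$ negative. Thus
$$y_{-34}(B)>y_{-34}=[0;3,1,1,2,1,3,1,3,4,\dots].$$
The tail $y_{-34}(B)$ follows $444$, and $14$ does not occur in $B$. So this tail starts with $323$, $3113$ or $31121313$. We apply \eqref{e.diff} with $k=34$ and Lemma \ref{l.tails} in the first two cases, and with $k=42$ and $y_{-42}(B)\leq f$ in the third. This gives
$$\begin{array}{l|l}
\textrm{first digits of }y_{-34}(B)&\Delta^-\textrm{ belongs to}\\\hline
323&[1.65\E{33},\,1.78\E{33}]\\
3113&[1.084\E{34},\,2.2\E{34}]\\
31121313&(0,\,3.31\E{37}]
\end{array}$$
Each row contradicts \eqref{e.cancel} and \eqref{e.end}. Therefore $u$ starts with $S$, and then $B_{43}B_{44}=43$ by Lemma \ref{l.F1}.

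\medskip

\emph{Step 5: conclusion.} By Lemma \ref{l.343} (1), $|x_{43}(B)-x|<1.4\E{4}$. Hence $|\Delta^+|<1.4\E{4}\,q_{43}^{-2}<10^{-41}$. By \eqref{e.cancel} and the last line of \eqref{e.sep}, $B$ agrees with $\theta$ on $[-43,-1]$ as well.
\end{proof}

\subsection{Self-replication}
Consider the M\"obius maps
$$\Phi(v):=\xi\,\frac{v-x}{v+4+y},\qquad\Psi(v):=\xi\,\frac{v-y}{v+4+x}.$$
They send the fixed points of $T_+$ and $T_-$, respectively, to $0$ and $\infty$. By \eqref{e.multiplier},
\begin{equation}\label{e.linear}
\Phi\circ T_+=-\mu\,\Phi,\qquad\Psi\circ T_-=-\mu\,\Psi.
\end{equation}
Both maps are increasing on $[0,1]$, where $\Phi(v)\leq v-x$ and $\Psi(v)\leq v-y$. In particular,
\begin{equation}\label{e.below}
\Phi(x_i(B))+\Psi(y_i(B))\leq\lambda_i(B)-\xi\qquad\textrm{whenever }B_i=4.
\end{equation}
Since $\theta_{\pm42}=3$, $\theta_{\pm43}=4$ and $[2;1,z]=3+1/(4+v)$ for $v=-5-z$, the identities \eqref{e.linear} give, for $z>1$,
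\begin{align}
\Phi([0;\theta_1,\dots,\theta_{41},2,1,z])&=-\mu\,\xi\Big(1+\frac{\xi}{1+z-y}\Big),\label{e.exitR}\\
\Psi([0;\theta_{-1},\dots,\theta_{-41},2,1,z])&=-\mu\,\xi\Big(1+\frac{\xi}{1+z-x}\Big).\label{e.exitL}
\end{align}
As $x>y$, the second quantity has the larger modulus: leaving $\theta$ on the left costs more than leaving it on the right. The constant $9.0586$ in the definition of $\eta$ separates the two costs. Indeed, $1/e=3.7888616\dots$ and
\begin{equation}\label{e.costs}
\xi\Big(1+\frac{\xi}{1+3.78879-y}\Big)<9.05855,\qquad\xi\Big(1+\frac{\xi}{1+1/e-x}\Big)>9.05861.
\end{equation}

\begin{proposition}\label{p.replicate}
If $m(B)<\xi+\eta$ and $B$ agrees with $\theta$ on $[-43,43]$, then $B$ agrees with $\theta$ on $(-\infty,43]$.
\end{proposition}

\begin{proof}
By induction, it suffices to show that $v:=y_{-43}(B)$ has the same first $43$ digits as $y$. Put $a:=\Phi(x_0(B))$ and $b:=\Psi(y_0(B))$. Using \eqref{e.linear} and \eqref{e.below} at the positions $0$, $43$ and $-43$, we get
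$$a+b<\eta,\qquad-a/\mu-\mu b<\eta,\qquad-\mu a-b/\mu<\eta.$$
The first two inequalities give $b<\eta+\mu\eta+\mu^2b$, that is, $b<\eta/(1-\mu)$. Symmetrically, $a<\eta/(1-\mu)$. The third inequality now gives $-b/\mu<\eta/(1-\mu)$. Since $\Psi(v)=-b/\mu$, we conclude that
\begin{equation}\label{e.window}
-9.05861\,\mu<-\frac{\eta}{\mu(1-\mu)}<\Psi(v)<\frac{\eta}{1-\mu}<10^{-70}.
\end{equation}

Suppose that $v$ and $y$ differ within their first $43$ digits. If $v>y$, then $v-y>1.2\E{38}$ by \eqref{e.sep}, so $\Psi(v)>10^{-38}$. This contradicts \eqref{e.window}.

If $v<y$, the first difference is not at the $43$rd place, because lowering the digit $4$ at this odd place increases the number. So either it is at one of the first $41$ places, or $\theta_{-42}=3$ is replaced by $1$ or $2$. In both cases, Lemma \ref{l.ef} gives
$$v\leq[0;\theta_{-1},\dots,\theta_{-41},2+f]=[0;\theta_{-1},\dots,\theta_{-41},2,1,1/e].$$
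By \eqref{e.exitL} and \eqref{e.costs}, $\Psi(v)<-9.05861\,\mu$, again contradicting \eqref{e.window}.
\end{proof}

\section{Proof of Theorem \ref{t.B}}\label{s.proof}

\begin{proposition}\label{p.gap}
$L\cap(\xi-10^{-70},\xi+\eta)=\{\xi\}$.
\end{proposition}

\begin{proof}
By Lemma \ref{l.theta}, $\xi=m(\theta)\in L$. Let $B$ be periodic with $m(B)$ in the given interval. After a shift, $m(B)=\lambda_0(B)$. By Propositions \ref{p.unique} and \ref{p.replicate}, $B$ or its transpose agrees with $\theta$ on a half-line. Two periodic sequences which agree on a half-line are equal, so $m(B)=\xi$. The proposition follows because the Markov values of periodic sequences are dense in $L$.
\end{proof}

Given $\gamma\in\{1,2,3\}^{\mathbb{N}}$ not containing $31313$, define $B^\gamma$ by
$$B^\gamma_i=\theta_i\ \textrm{ for }i\leq84,\qquad B^\gamma_{85}B^\gamma_{86}\dots=21\,31312132\,\gamma.$$

\begin{proposition}\label{p.cantor}
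One has $m(B^\gamma)=\lambda_0(B^\gamma)\in(\xi,\xi+\eta)$.
\end{proposition}

\begin{proof}
Write $B=B^\gamma$. We have $x_{43}(B)=[0;\theta_1,\dots,\theta_{41},2,1,z]$, where
$$z=[3;1,3,1,2,1,3,2,\gamma]>[3;1,3,1,2,1,10/3]=879/232>3.78879.$$
By \eqref{e.exitR} and \eqref{e.costs}, $\Phi(x_{43}(B))=-\mu A$ with $0<A<9.05855$. By \eqref{e.linear},
$$\Phi(x_{-43j}(B))=(-\mu)^{j+2}A\quad\textrm{and}\quad y_{-43j}(B)=y\qquad\textrm{for all }j\geq-1.$$
As $\Phi$ is increasing, the largest of the values $\lambda_{-43j}(B)$, $j\geq-1$, is
$$\lambda_0(B)=\xi+\frac{\mu^2A}{1-\mu^2A/\xi}\in(\xi,\xi+\eta).$$

If $i\equiv28\pmod{43}$ and $i\leq71$, then $y_i(B)=y_i$, and the first $13$ digits of $x_i(B)$ and $x_i$ are those of $S$. Since $r_{13}=470767$, Lemma \ref{l.theta} gives $\lambda_i(B)\leq\xi-s+r_{13}^{-2}<\xi$.

Finally, $B$ is tame, and $B_{77}B_{78}\dots=4444\,3131\,21\,31312132\,\gamma$ does not contain $31313$. Hence every remaining position is covered by Lemma \ref{l.allowed} and has value $<4.5278$.
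\end{proof}

The map $[0;\gamma]\mapsto\lambda_0(B^\gamma)=4+y+[0;B^\gamma_1,\dots,B^\gamma_{94},\gamma]$ is bi-Lipschitz on $X$ by \eqref{e.diff}, since the digits $B^\gamma_1,\dots,B^\gamma_{94}$ do not depend on $\gamma$. Theorem \ref{t.B} is therefore a consequence of Propositions \ref{p.gap} and \ref{p.cantor}.

\section{A lower bound on $HD((M\setminus L)\cap(\xi,\xi+\eta))$}\label{s.dimension}

In view of Theorem \ref{t.B} and the bound $HD(M\setminus L)<0.796445$ from \cite{MMPV}, Theorem \ref{t.A} reduces to the following estimate.

\begin{proposition}\label{p.dimension}
$HD(X)>0.703$.
\end{proposition}

\begin{proof}
We use a weighted form of an inductive count which is familiar in pattern avoidance (compare \cite{Ro}). Let $p:=2\cdot0.703=1.406$. For a word $a$ of length $n$, let $q=q_n(a)$ and $q'=q_{n-1}(a)$ be its last two denominators, and set
$$h(a):=(2q+q')^{-p},\qquad t:=\frac{q}{2q+q'}\in\Big[\frac13,\frac12\Big].$$
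Appending a digit $d$ replaces $2q+q'$ by $(2d+1)q+2q'$, and appending $31313$ replaces it by $163q+43q'$. Therefore
$$\frac{h(a1)+h(a2)+h(a3)}{h(a)}=\varphi(t):=(2-t)^{-p}+(2+t)^{-p}+(2+3t)^{-p}$$
and
$$\frac{h(a31313)}{h(a)}=(43+77t)^{-p}\leq(206/3)^{-p}<0.00262.$$
The function $\varphi$ is convex, with $\varphi(0.38)>1.00309$ and $-0.003<\varphi'(0.38)<0$. Hence $\varphi(t)>1.00309-0.003\cdot0.12>1.0027$ on $[\frac13,\frac12]$.

Let $\mathcal{A}_n$ be the set of words in $\{1,2,3\}^n$ not containing $31313$. Put $H_n:=\sum_{a\in\mathcal{A}_n}h(a)$ for $n\geq0$, and $H_n:=0$ for $n<0$. If $a\in\mathcal{A}_n$, $d\in\{1,2,3\}$ and $ad\notin\mathcal{A}_{n+1}$, then $ad=b\,31313$ with $b\in\mathcal{A}_{n-4}$. Thus
$$H_{n+1}\geq1.0027\,H_n-0.00262\,H_{n-4}.$$
By induction, $H_{n-4}\leq H_n$ and $H_{n+1}\geq1.00008\,H_n$ for all $n\geq0$. In particular, $H_n>4$ for some $n$.

For this $n$, let $\mathcal{B}:=\{a2:a\in\mathcal{A}_n\}$. Since $31313$ has no digit $2$, we have $K(\mathcal{B})\subset X$. In the notation of \S\ref{ss.gauss}, $\Lambda_{a2}=(3q+q')^2\leq4(2q+q')^2$, so
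$$\sum_{\beta\in\mathcal{B}}\Lambda_\beta^{-0.703}\geq H_n/4>1.$$
By \eqref{e.PT}, $HD(X)\geq HD(K(\mathcal{B}))>0.703$.
\end{proof}

\begin{remark}\label{r.exact}
Let $D(t)$ be the Hausdorff dimension of the set of irrationals with Lagrange value at most $t$. It is proved in \cite{EJM} that $HD(M\cap(\ell_1,\ell_2))=D(\ell_1)$ whenever $(\ell_1,\ell_2)$ is a maximal gap of $L$ which contains an accumulation point of $M$ and lies in one of the ``good intervals'' listed there. These include $[3.05082,3.122183)$ and $[4.5251,4.5279)$. Hence the maximal gap of $L$ starting at $\xi$ meets $M$ in a set of dimension exactly $D(\xi)$. For the gap studied in \cite{MM1}, the dimension is $D(c_\infty)$, and $D(t)<1/2$ for $t<3.334$ by \cite{MMPV}.
\end{remark}

\section{The largest known numbers in $M\setminus L$}\label{s.largest}

Taking $\gamma=\overline{2}$ in Proposition \ref{p.cantor} and applying Proposition \ref{p.gap}, we obtain the explicit element
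$$[4;\overline{\theta_{-1},\dots,\theta_{-43}}]+[0;\theta_1,\dots,\theta_{84},2,1,3,1,3,1,2,1,3,\overline{2}]=4.5278292327\dots$$
of $M\setminus L$. On the other hand, $[c_F,\infty)\subset L$ by Freiman's theorem \cite{Fr75}. Therefore
$$4.5278292<\xi<\sup(M\setminus L)\leq c_F<4.5278296,$$
which proves Proposition \ref{p.sup}.

\end{document}
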